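# The maximum rainbow connection number for a given diameter, up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju, Chandran, Rajendraprasad and Ramaswamy proved that a bridgeless graph of radius $r$ has rainbow connection number at most $r(r+2)$. We show that the radius can be replaced by half the diameter, at the cost of an absolute constant: a bridgeless graph of diameter $d$ satisfies $rc(G)\le k(k+2)+983$, where $k=\lfloor d/2\rfloor$. For every $d\ge2$ there are examples with $rc(G)\ge k(k+2)+2$. The extremal function, previously known only to within a factor of about 4, is thus determined up to an additive constant.

## 1. Introduction

Graphs are finite and simple. Bridgeless graphs are connected and have at least three vertices. A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. The *rainbow connection number* $rc(G)$ is the least number of colours in an edge colouring in which every two vertices are joined by a rainbow path.

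Let $g(d)$ be the maximum of $rc(G)$ over bridgeless graphs of diameter $d$. Let $\eta=\eta(G)$ be the least integer such that every edge lies on a cycle of length at most $\eta$.

### Previous results

Basavaraju, Chandran, Rajendraprasad and Ramaswamy [3] proved that a bridgeless graph of radius $r$, whose longest isometric cycle has length $\zeta$, satisfies
$$rc(G)\le\sum_{i=1}^{r}\min\{2i+1,\zeta\}\le r(r+2).\tag{1}$$
Huang, Li, Li and Sun [7] replaced $\zeta$ by $\eta\le\zeta$. Dong and Li [5] extended the radius bound to graphs with bridges.

The examples in [3] that attain (1) have diameter $2r$, whereas in general the radius can be as large as the diameter. To my knowledge, the best general bounds on $g$ were the ones that follow from [3]:
$$g(d)\le d^2+2d,\qquad\text{and}\qquad g(d)\ge d^2/4+d\ \text{ for even }d.$$
For small diameters, $g(2)=5$ [6, 8] and $g(3)\le9$ [9].

### New results

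**Theorem 1.** Let $G$ be a bridgeless graph of diameter $d$ and radius $r$, and let $k=\lfloor d/2\rfloor$. Then

* (a) $rc(G)\le k(k+2)+983$;
* (b) $rc(G)\le k(k+2)-\frac18(r-k)^2+C$, where $C$ is an absolute constant.

**Theorem 2.** Every bridgeless graph of diameter $d$ and radius $r$ satisfies
$$rc(G)\le 3r+1+\sum_{i=1}^{\lceil d/2\rceil-1}\min\{2i+1,\eta\}\le\lceil d/2\rceil^2+3r .$$

**Theorem 3.** For $k\ge1$ we have $g(2k)\ge k(k+2)+2$ and $g(2k+1)\ge k(k+2)+4$.

Theorems 1 and 3 give
$$g(d)=\lfloor d/2\rfloor^2+2\lfloor d/2\rfloor+O(1).$$

For $r\ge492$, Theorem 1(a) is strictly stronger than the bound $r(r+2)$ whenever $d\ne 2r$. In the remaining case $d=2r$, the bound $r(r+2)$ is attained. Part (b) shows that, for a fixed diameter, a large radius lowers the upper bound. In particular, extremal graphs have radius $d/2+O(1)$.

Theorem 2 is more useful for small $d$, and it improves $g(d)\le d^2+2d$ for every $d\ge4$. For example, it gives $g(4)\le16$ in place of $24$. It also gives $rc(G)\le \eta d/2+3d$, where [7] gives $\eta d$.

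### Method and credit

As in [3], we grow a connected set by layers of ears, with new colours for each layer.

The analogous problem for the oriented diameter was recently solved asymptotically [2, 4], and then up to an additive constant [1]. Two ideas used below appear in that work:

* Ai, Feng, Lei and Ren [2] first build a $\lfloor d/2\rfloor$-dominating core of linear cost, using a breadth-first tree and a Helly argument for balls. Lemmas 7 and 8 are a variant of this idea.
* Ai et al. [1] partition the vertices by comparing distances to two far-apart vertices. We use such partitions in Section 4.

Those theorems bound lengths of directed paths and do not supply rainbow colourings. The answers also behave differently. The extremal oriented diameter grows by about $2k$ from $d=2k$ to $d=2k+1$, while $g$ changes by $O(1)$.

The main work here is to remove the linear cost of the core. We build it in five layers, each of which also lowers the domination distance by one. This leaves an excess of $O(r-k+1)$ colours. We then recover the excess by showing that a large radius either forces short ears or gives a core that dominates much better.

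### Notation

In Sections 2–4, $G=(V,E)$ is bridgeless, with diameter $d$ and radius $r$. We put
$$k=\lfloor d/2\rfloor,\qquad t=r-k,\qquad\text{so that } 0\le t\le k+1 .$$
The ball of radius $j$ about $x$ is $B(x,j)$. For $A\subseteq V$, the set $N[A]$ consists of $A$ and its neighbours. The set $\partial A$ consists of **both** ends of all edges between $A$ and $V\setminus A$. A set is *$j$-dominating* if it meets every ball of radius $j$.

A *core* is a nonempty set $D\subseteq V$ with $G[D]$ connected. We write $rc(D)=rc(G[D])$, which is $0$ for a single vertex. Adding a neighbouring vertex to a core increases $rc$ by at most 1. Hence adding a path of length $p$ that starts in the core increases $rc$ by at most $p$.

## 2. Growing a core

Let $D$ be a core. A *$D$-forest* is a spanning forest $F$ of $G$ in which each component contains exactly one vertex of $D$, its root. Let $f(x)$ be the distance in $F$ from $x$ to its root.

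A *branch* is a component of $F-D$, and its *top* is its unique vertex with $f=1$. A *link* is an edge $pq\notin E(F)$ that joins two different branches, or joins a branch to $D$. Its *length* is $f(p)+f(q)+1$.

**Lemma 4.** Let each branch of a $D$-forest be labelled red or blue, and let $m\ge1$. There is a core $D'\supseteq D$ with $rc(D')\le rc(D)+m$ that contains

1. both ends of every link of length at most $m$ between a red and a blue branch, and
2. the top of every branch incident with a link of length at most $m$.

*Proof.* Call a link *usable* if it has length at most $m$ and does not join two branches with the same label. If a branch is incident with a link of length at most $m$ but with no usable link, switch its label. This creates a usable link and destroys none. So we may assume that every branch in (2) is incident with a usable link, and that the links originally specified in (1) are still usable.

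Let $D'$ consist of $D$, the ends of all usable links, and their ancestors in $F$. It is a core satisfying (1) and (2).

Colour $G[D]$ optimally, and use new colours $1,\dots,m$ as follows.

* For $x\in D'\setminus D$, the edge from $x$ to its parent gets colour $f(x)$ if $x$ is red, and $m+1-f(x)$ if $x$ is blue.
* Write each usable link as $pq$, where $p$ is red or in $D$, and $q$ is blue or in $D$. It gets colour $f(p)+1$.
* All remaining edges of $G[D']$ get colour 1.

A usable link $pq$ defines an ear, which goes down $F$ from $D$ to $p$, crosses to $q$, and goes up $F$ to $D$. Its colours are, in order,
$$1,\dots,f(p),\quad f(p)+1,\quad m+1-f(q),\dots,m.$$
They increase strictly, since $f(p)+f(q)+1\le m$.

Every $x\in D'\setminus D$ is an interior vertex of such an ear. Fix one, and let $c(x)$ be the colour of the edge by which it enters $x$. Then $x$ has a rainbow path to $D$ with colours at most $c(x)$, and another with colours greater than $c(x)$.

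Let $x,y\in D'\setminus D$ with $c(x)\le c(y)$. Take the first path for $x$ and the second for $y$, and join their ends by a rainbow path in $G[D]$. The resulting walk repeats no colour, so it contains a rainbow $x$–$y$ path. If $x$ or $y$ lies in $D$, use a trivial path for that vertex. ∎

Call $A\subseteq V$ *$\rho$-shallow over $D$* if every $x\notin D$ has a path to $D$ of length at most $\rho$ whose vertices outside $D$ lie all in $A$ or all outside $A$. This property persists when $D$ is enlarged.

**Lemma 5.** If $A$ is $\rho$-shallow over a core $D$, then there is a core $D'\supseteq N[D]\cup\partial A$ with $rc(D')\le rc(D)+2\rho+1$.

*Proof.* For each $x\notin D$, take a shortest path as in the definition and make its next vertex the parent of $x$. This gives a $D$-forest with $f\le\rho$. Every vertex of $N[D]\setminus D$ is a top, and every branch lies inside or outside $A$. Label the branches red or blue accordingly.

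Only one forest edge leaves a given branch. It is not a bridge, so the branch is incident with a link. All links have length at most $2\rho+1$. Lemma 4 with $m=2\rho+1$ gives a core containing $N[D]$ and the ends of all red–blue links. This core therefore contains $\partial A$. ∎

The next lemma is essentially the ear argument of [3, 7].

**Lemma 6.** Let $D$ be a $j$-dominating core.

* (a) $rc(G)\le rc(D)+j(j+2)$.
* (b) Suppose that $\operatorname{dist}_{G-ua}(a,D\cup\{u\})\le\ell$ for every ordered pair $(u,a)$ of adjacent vertices. Then
$$rc(G)\le rc(D)+\sum_{i=1}^j\min\{2i+1,\ell+1\}.$$

*Proof.* We use induction on $j$, the case $j=0$ being trivial. Any core containing $N[D]$ is $(j-1)$-dominating. Lemma 5 with $A=V$ gives such a core using $2j+1$ more colours. This proves (a).

The hypothesis of (b) persists when $D$ is enlarged. So it remains to obtain a core containing $N[D]$ using $\ell+1$ more colours.

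Take a $D$-forest with $f(x)=\operatorname{dist}(x,D)$ for all $x$. Consider a branch with top $a$, and let $u\in D$ be the parent of $a$. There is a path of length at most $\ell$ from $a$ to $D$ in $G-ua$. Its first edge $pq$ leaving the branch is a link. Now $f(p)$ is at most 1 plus the length of the path up to $p$, and $f(q)$ is at most the length of the path after $q$. So this link has length at most $\ell+1$. Apply Lemma 4 with $m=\ell+1$ and any labels. ∎

## 3. Splitting a breadth-first tree

Fix a vertex $z$ of eccentricity $r$ and a breadth-first spanning tree $T$ rooted at $z$. The *depth* of $x$ is $\operatorname{dist}(z,x)$. Let $T_x$ consist of $x$ and its descendants.

A *split* is a partition $(P,L,R)$ of $V$ in which $P$ is the vertex set of a path of $T$ starting at $z$, and each component of $T-P$ lies in $L$ or in $R$. The sets $L$ and $R$ may be empty.

For any split we have $rc(P)\le r$. Walking up $T$ shows that $L$ is $r$-shallow over $P$. By Lemma 5,
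$$\text{there is a core } D\supseteq N[P]\cup\partial L\text{ with }rc(D)\le3r+1.\tag{2}$$

**Lemma 7.** For every family $\mathcal F$ of nonempty subsets of $V$, there is a split in which either both or neither of $L,R$ contain a member of $\mathcal F$.

*Proof.* Traverse $T$ depth-first. At each moment, let $P$ be the path from $z$ to the current vertex, $R$ the set of unvisited vertices, and $L$ the rest. This is a split. Initially $L=\emptyset$, and finally $R=\emptyset$. Each step moves one vertex from $R$ to $P$ or from $P$ to $L$.

If $L$ never contains a member, take the final split. Otherwise consider the step after which $L$ first contains a member. This step does not change $R$. If $R$ contains a member, take the split after the step. If not, take the split before it. ∎

**Proof of Theorem 2.** Let $h=\lceil d/2\rceil$. Any two balls of radius $h$ intersect. So Lemma 7 gives a split in which neither $L$ nor $R$ contains such a ball. Take $D$ as in (2).

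A vertex $x\in L$ has a path of length at most $h$ that leaves $L$. The last vertex before this path first leaves $L$ lies in $N[P]\cup\partial L$ and is within $h-1$ of $x$. The same argument applies to $x\in R$. Thus $D$ is $(h-1)$-dominating.

Lemma 6(b) with $\ell=\eta-1$ gives the first inequality. The second follows from $\sum_{i=1}^{h-1}(2i+1)=h^2-1$. ∎

We need two more facts about splits.

**Lemma 8.** There is a split $(P,L,R)$ for which the set $X$, consisting of $P$ and the ends of all $L$–$R$ edges, is $k$-dominating.

*Proof.* Apply Lemma 7 to the balls of radius $k$. If neither side contains one, then every such ball, being connected, meets $X$.

Suppose both sides contain one. Let $x\in L$ and $B(y,k)\subseteq R$. Take a shortest path $x=x_0,x_1,\dots$ from $x$ to $y$. Its length is at most $2k+1$, so every $x_i$ with $i\ge k+1$ lies in $R$. Let $x_i$ be its first vertex outside $L$. If $x_i\in P$, then $i\le k$ and $x_i\in X$. Otherwise $x_{i-1}\in L\cap X$ and $i-1\le k$. The case $x\in R$ is symmetric. ∎

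Given a split and an integer $\lambda\ge0$, we *truncate it at depth $\lambda$* as follows. Let $P_\lambda$ be the set of vertices of $P$ of depth at most $\lambda$. If $P$ has a vertex $w$ of depth $\lambda$, put $U=T_w$. Otherwise put $U=\emptyset$. In both cases $P\subseteq P_\lambda\cup U$.

**Lemma 9.**

* (a) Each component of $T-P_\lambda$ lies in $U$, in $L\setminus U$, or in $R\setminus U$. Hence $U$ and $L\setminus U$ are $r$-shallow over $P_\lambda$.
* (b) A connected set that avoids $P_\lambda\cup\partial U\cup\partial(L\setminus U)$ lies in $U\setminus P_\lambda$, in $L$, or in $R$.

*Proof.* (a) The only tree edge that can leave $U$ is incident with $w\in P_\lambda$. So each component lies inside $U$ or avoids $U$. In the latter case it avoids $P$, and hence lies in $L$ or in $R$. Shallowness follows by walking up $T$.

(b) The set avoids $\partial U$, so it lies inside $U$ or avoids $U$. In the latter case it also avoids $P$. Since it avoids $\partial(L\setminus U)$, it then lies in $L\setminus U$ or in $R\setminus U$. ∎

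## 4. Proof of Theorem 1

We will twice use the following observation.

> **(V)** Let $Y,Z\subseteq V$ be nonempty, let $c$ be an integer, and let $A=\{p:\operatorname{dist}(p,Y)\le\operatorname{dist}(p,Z)+c\}$. A shortest path from a vertex of $A$ to $Y$ stays in $A$. A shortest path from a vertex outside $A$ to $Z$ stays outside $A$.

Indeed, each step lowers the distance to the target set by 1, and lowers the distance to the other set by at most 1.

**Proposition 10.** Let $s$ be an integer with $11\le s\le k$, and put $n=\max\{0,\,t-3s-14\}$. Then at least one of the following holds:
$$rc(G)\le(k-s)(k-s+2)+22k+14,\tag{3}$$
$$rc(G)\le k(k+2)+15t+53-n^2/4.\tag{4}$$

*Proof.* If $n=0$, let $\mathcal W=\emptyset$. If $n>0$, put
$$\ell=2k-10-n=2k+3s+4-t,$$
which is positive because $t\le k+1$. For adjacent vertices $u,a$ define the connected set
$$W(u,a)=\{x:\operatorname{dist}_{G-ua}(a,x)\le\ell\}.$$
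Let $\mathcal W$ be the family of sets $W(u,a)$ with $u\notin W(u,a)$. When $n>0$, a core meeting every member of $\mathcal W$ satisfies the hypothesis of Lemma 6(b).

Apply Lemma 7 to $\mathcal W$, obtaining a split $(P',L',R')$.

### Case 1: both $L'$ and $R'$ contain a member of $\mathcal W$

Here $n>0$. Put $j=k-s$. We construct a $j$-dominating core with $rc\le 22k+14$. Then Lemma 6(a) gives (3).

By (2), some core with $rc\le 3r+1$ contains $P'\cup\partial L'$. It meets every ball $B(x,j)$ that is contained in neither $L'$ nor $R'$.

We next deal with the balls contained in $R'$. Fix $W(u,a)\subseteq L'$ with $u\notin W(u,a)$, and put
$$\beta=d-j,\qquad i=\ell-\beta,\qquad\alpha=2\beta-\ell .$$
We have $k+s\le\beta\le k+s+1$ and $k+3s+3\le\ell<2k$. Hence $i>0$ and $\alpha>0$, and the latter says that $2i<\ell$. Moreover,
$$\alpha+\beta=3\beta-\ell\le3(k+s+1)-(2k+3s+4-t)=r-1.\tag{5}$$

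**Claim.** If $B(x,j)\subseteq R'$, then $\operatorname{dist}(x,a)\le j+\alpha$.

Since $G$ is bridgeless, there is a shortest $a$–$u$ path in $G-ua$. Its length exceeds $\ell$. Let $b$ be its vertex $i$ steps from $a$. Then
$$\operatorname{dist}_{G-ua}(b,a)=i,\qquad\operatorname{dist}_{G-ua}(b,u)>\ell-i>i.$$

Let $Q$ be a shortest $b$–$x$ path in $G$. Its length is at most $d=\beta+j$, so it reaches $B(x,j)\subseteq R'$ within $\beta$ steps. If $Q$ avoided $ua$, the vertex so reached would be within $i+\beta=\ell$ of $a$ in $G-ua$. It would then lie in $W(u,a)\subseteq L'$, a contradiction.

So $Q$ uses $ua$, and by the displayed distances it takes at least $i$ steps before doing so. Therefore $\operatorname{dist}(a,x)\le d-i=j+\alpha$. This proves the claim.

Every vertex has eccentricity at least $r$, so we can choose $y$ with $\operatorname{dist}(a,y)\ge r$. Put
$$A=\{p:\operatorname{dist}(p,a)\le\operatorname{dist}(p,y)+\alpha-\beta\}.$$
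By (5), the balls $B(a,\alpha)$ and $B(y,\beta)$ are disjoint. It follows that the first lies in $A$ and the second lies outside $A$.

A ball $B(x,j)\subseteq R'$ meets $B(a,\alpha)$ by the claim. It meets $B(y,\beta)$ because $j+\beta=d$. Being connected, it meets $\partial A$.

Add the tree paths from $z$ to $a$ and to $y$ to the core, using at most $2r$ more colours. By (V), $A$ is now $d$-shallow over the core. Lemma 5 adds $\partial A$ using $2d+1$ more colours. The core now meets all balls $B(x,j)\subseteq R'$.

Repeat this with $L'$ and $R'$ interchanged. The resulting core $D$ is $j$-dominating, and
$$rc(D)\le3r+1+2(2r+2d+1)\le11d+3\le22k+14.$$

### Case 2: neither $L'$ nor $R'$ contains a member of $\mathcal W$

We prove (4). Take $(P,L,R)$ and $X$ from Lemma 8.

* Truncate $(P,L,R)$ at depth $\lambda=t+11$, obtaining $P_\lambda$ and $U$. Write $U=T_w$ if $U\neq\emptyset$.
* Truncate $(P',L',R')$ at depth $2t$, obtaining $P'_{2t}$ and $U'$. Write $U'=T_{w'}$ if $U'\neq\emptyset$.

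**Step 1: a cheap initial core.** Deleting the edges of the path $P_\lambda$ from $T$ gives a $P_\lambda$-forest. Using Lemma 9(a), label its branches in $L\setminus U$ red and the others blue.

Consider an $L$–$R$ edge with an end of depth less than $\lambda$. Both its ends have depth at most $\lambda$ and lie outside $P$, so neither lies in $U$. The edge is therefore a red–blue link of length at most $2\lambda$.

Apply Lemma 4 with $m=2\lambda$, and then add the path $P'_{2t}$. We obtain a core $D_0$ that contains $P_\lambda$, $P'_{2t}$ and every vertex of $X$ of depth less than $\lambda$. It satisfies
$$rc(D_0)\le\lambda+2\lambda+2t=5t+33.$$

**Step 2: four layers.** By Lemma 9(a), the four sets
$$U,\quad L\setminus U,\quad U',\quad L'\setminus U'$$
are $r$-shallow over $D_0$. Apply Lemma 5 to them in turn, obtaining cores $D_1,\dots,D_4$. Each application uses at most $2r+1$ new colours and gives $D_{i+1}\supseteq N[D_i]$. The core $D_4$ contains $\partial A$ for each of the four sets $A$.

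**Step 3: $D_4$ meets every member of $\mathcal W$.** Suppose that it misses $W=W(u,a)\in\mathcal W$. By Lemma 9(b) and the assumption of Case 2, $U'\neq\emptyset$ and $W\subseteq T_{w'}\setminus\{w'\}$. The subtree rooted at $w'$ has height at most $H=r-2t=k-t$, and $2H\le\ell$.

If $u$ is not the parent of $a$, then the tree path from $a$ up to $w'$ avoids $ua$. So $w'\in W$, a contradiction.

Suppose that $u$ is the parent of $a$. Since $ua$ is not a bridge, there is another edge $pq$ with $p\in T_a$ and $q\notin T_a$. Going down from $a$ to $p$ and crossing to $q$ takes at most $H$ steps. So $q\in W\subseteq T_{w'}$. The tree path from $q$ up to $w'$ avoids $T_a$ and has length at most $H$. Thus $\operatorname{dist}_{G-ua}(a,w')\le2H\le\ell$. Again $w'\in W$, a contradiction.

**Step 4.** Let $M$ be the set of vertices of $D_4$ of depth at least $\lambda$. We show that *every vertex $x$ is within distance $k$ of $D_0\cup M$.*

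Choose $v\in X$ with $\operatorname{dist}(x,v)\le k$. There are four possibilities.

* If $v$ has depth less than $\lambda$, then $v\in D_0$.
* If $v$ has depth at least $\lambda$ and $v\notin U$, then $v\notin P$. So $v$ is an end of an $L$–$R$ edge. If the other end is in $U$, then $v\in\partial U$. Otherwise $v\in\partial(L\setminus U)$. In both cases $v\in M$.
* If $v\in U$ and $x\in U$, then $\operatorname{dist}(x,w)\le r-\lambda\le k$, and $w\in D_0$.
* If $v\in U$ and $x\notin U$, consider the first vertex in $U$ on a shortest $x$–$v$ path. It lies in $\partial U$ and has depth at least $\lambda$, so it lies in $M$.

**Step 5: a fifth layer.** If $M=\emptyset$, put $A=V$. Otherwise put
$$A=\{p:\operatorname{dist}(p,z)\le\operatorname{dist}(p,M)+t\}.$$
Every vertex is within $r$ of $z$, and every $p\notin A$ satisfies $\operatorname{dist}(p,M)<\operatorname{dist}(p,z)\le r$. By (V), $A$ is $r$-shallow over $D_4$. Lemma 5 gives a core $D_5\supseteq N[D_4]\cup\partial A$ with
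$$rc(D_5)\le5t+33+5(2r+1)=10k+15t+38.$$

We show that *$D_5$ is $(k-5)$-dominating.* A vertex within $k$ of $D_0$ is within $k-5$ of $D_5$, since $D_{i+1}\supseteq N[D_i]$ for $0\le i\le4$.

By Step 4, any other vertex $x$ is within $k$ of $M$. It is also within $r=k+t$ of $z$. So $B(x,k-5)$ contains vertices $p$ and $q$ with
$$\operatorname{dist}(p,z)\le t+5,\qquad\operatorname{dist}(q,M)\le5.$$
Since $\operatorname{dist}(z,M)\ge t+11$, we get $\operatorname{dist}(p,M)\ge6$ and $\operatorname{dist}(q,z)\ge t+6$. Hence $p\in A$ and $q\notin A$. The ball $B(x,k-5)$ therefore meets $\partial A\subseteq D_5$.

**Step 6: counting colours.** Lemma 6(a) gives
$$rc(G)\le10k+15t+38+(k-5)(k-3)=k(k+2)+15t+53.$$
This is (4) when $n=0$.

When $n>0$, Step 3 lets us use Lemma 6(b) instead. Since $\ell=2(k-5)-n>0$, this lowers the bound by
$$\sum_{i=1}^{k-5}\max\{0,2i-\ell\}=n+(n-2)+(n-4)+\cdots\ge n^2/4,$$
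where the middle sum runs over the positive terms. This proves (4), and with it the proposition. ∎

**Proof of Theorem 1.** Theorem 2 gives
$$rc(G)\le(k+1)^2+3(2k+1)=k(k+2)+6k+4.$$
This proves both parts when $k\le11$. Assume that $k\ge12$.

(a) Take $s=11$. The right side of (3) equals $k(k+2)+113$. Since $t\le n+47$, the right side of (4) is at most
$$k(k+2)+758+15n-\frac{n^2}4=k(k+2)+983-\frac{(n-30)^2}{4}.$$

(b) Take $s=11+\sigma$, where $\sigma=\lfloor t/12\rfloor$. Then $s\le k$. The right side of (3) equals
$$k(k+2)+113-\sigma(2k-20-\sigma).$$
As $k\ge t-1$, this is at most $k(k+2)-\frac{23}{144}t^2+O(t+1)$.

As $n\ge\max\{0,\frac34t-47\}$, the right side of (4) is at most $k(k+2)-\frac9{64}t^2+O(t+1)$.

The implied constants are absolute, and both $\frac{23}{144}$ and $\frac9{64}$ exceed $\frac18$. This proves (b). ∎

## 5. Proof of Theorem 3

We attach the chains of cycles from [3] to a skeleton that forces a longer detour, and use the pigeonhole argument of [3]. Let $d\ge2$, $k=\lfloor d/2\rfloor$ and $h=\lceil d/2\rceil$. We construct a bridgeless graph of diameter $d$ with $rc\ge k^2+2h+2$, which is the claimed bound for both parities.

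**Construction.** The *chain* consists of a path $v_0v_1\dots v_{k-1}$ together with, for each $1\le i\le k-1$, an additional $v_{i-1}$–$v_i$ path of length $2i$ with new interior vertices. Its *root* $v_{k-1}$ has eccentricity $k-1$ in the chain. Its *tip* is $v_0$.

The *skeleton* consists of $N\ge3$ paths of length $h+1$, called *spokes*, that start at a common vertex $u$ and are otherwise disjoint. Their other ends $w_1,\dots,w_N$ form a clique. Let $x_j$ be the neighbour of $u$ on the $j$th spoke.

Form $G$ by attaching a copy of the chain at each $x_j$, with $x_j$ as its root. Every edge lies on a cycle, so $G$ is bridgeless.

**Diameter.** Any two skeleton vertices lie on a common cycle of length $2h+3$, so they are within $h+1\le d$ of each other. A chain vertex is within $(k-1)+(h+1)=d$ of every skeleton vertex. Two chain vertices are within $2(k-1)+2\le d$ of each other. The tip of the first chain is at distance exactly $d$ from $w_2$. So the diameter is $d$.

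**Number of colours.** Suppose that $G$ has a rainbow colouring with fewer than $k^2+2h+2$ colours. If $N$ is large enough in terms of $d$, then two spokes, together with their chains, are coloured identically. Say these are the first and second. Consider a rainbow path between their tips.

For each $i$, the path passes between $v_{i-1}$ and $v_i$ in both chains. It cannot use both copies of the edge $v_{i-1}v_i$. So it has at least $\sum_{i=1}^{k-1}(2i+1)=k^2-1$ edges in the chains.

The rest is an $x_1$–$x_2$ path in the skeleton. At each end $x_j$, it uses either the edge $x_ju$ or the whole spoke segment from $x_j$ to $w_j$. The two ends must make different choices, because the spokes are coloured identically.

By symmetry, assume that it starts with the $h$ edges from $x_1$ to $w_1$ and ends with the edge $ux_2$. To get from $w_1$ to $u$, it needs at least one clique edge and a whole spoke. So it has at least $h+1+(h+1)+1=2h+3$ edges in the skeleton.

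The rainbow path thus has at least $k^2+2h+2$ edges, a contradiction. ∎

## 6. An algorithmic consequence

The proof of Theorem 2 runs in polynomial time. This improves the approximation ratio $r+3$ of [3], which lies between $d/2+3$ and $d+3$, whenever $d>8$.

**Corollary 11.** A connected graph $G$ of diameter $d\ge1$ can be rainbow coloured in polynomial time with at most $(d/4+5)\,rc(G)$ colours.

*Proof.* As in [3], contract the $b$ bridges of $G$. The result is a single vertex or a bridgeless graph of diameter at most $d$. Colour it by Theorem 2, and give each bridge its own new colour. This is a rainbow colouring of $G$ with at most $(d+1)^2/4+3d+b$ colours. The claim follows from $rc(G)\ge\max\{d,b\}$. ∎

The constant 983 has not been optimised. The exact value of $g(d)-k(k+2)$, which lies between 2 and 983 for all $d\ge2$, is not determined here.
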